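# Symplectic Seifert surfaces for near-symplectic forms, and the Gromov invariant of a homotopy 4-sphere with twisted zero circles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A closed 2-form $\omega$ on an oriented 4-manifold is *near-symplectic* if, for some metric, it is self-dual and transverse to the zero section of $\Lambda^+$. Its zero set $Z$ is a union of circles, each *twisted* or *untwisted* (§2). Let $K$ be the canonical bundle on the complement of $Z$. For closed $X$, put $X^*=X\setminus\{\mathrm{pt}\}$. A form on $X^*$ is *asymptotically standard* if its end is symplectomorphic to that of $\mathbb C^2$.

### Previous results

* Taubes [T1] proved that on a closed manifold with a nonzero Seiberg–Witten invariant, $Z$ *homologically* bounds a pseudoholomorphic subvariety. For special metrics, the subvariety is a union of half-discs near all but finitely many points of $Z$ [T2].
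* Gerig [G1, G2] counted such curves and recovered the Seiberg–Witten invariants mod 2, provided no twisted circle is contractible.
* Gerig [G3] treated asymptotically standard forms on a punctured homotopy 4-sphere, **assuming there are no twisted circles**. He defined a class $Gr_{X,\omega}$ in embedded contact homology (ECH) and showed that it is nonzero and independent of $X$ (Main Result 1). He deduced that $Z$ homologically bounds a curve whose components are embedded or are covers of planes (Main Result 2).

Every circle in a homotopy sphere is contractible, so twisted circles there lie outside all of Gerig's results. This excludes the basic example, Luttinger's birth of one circle in $\mathbb R^4$. All these results also allow many ends at each circle, running in either direction, so they do not give a surface whose boundary is $Z$. I know of no stronger results.

### New results

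A *symplectic Seifert surface* is a compact, smoothly embedded, possibly disconnected surface $\Sigma$ with $\partial\Sigma=Z$, on whose interior $\omega$ is an area form.

**Theorem A.** Let $X$ be a homotopy 4-sphere and $\omega$ **any** asymptotically standard near-symplectic form on $X^*$. There are a neighbourhood $N$ of $Z$ with contact-type boundary, and a cylindrical almost complex structure on $N\setminus Z\cong(-\infty,0]\times\partial N$, with the following property.

Let $J$ be a generic compatible extension that is standard outside a fixed large compact set. Let $\mathcal M$ be the set of all $J$-holomorphic currents that homologically bound $Z$ and have no end at infinity. Then:

1. Each element of $\mathcal M$ is an embedded curve of multiplicity one. It has exactly one end at each zero circle, and that end goes once around the circle.
2. $\mathcal M$ is finite and has an odd number of elements.
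3. The sum over $\mathcal M$ of the asymptotic orbit sets is an ECH cycle over $\mathbb Z/2$. Its class $Gr_{X,\omega}$ is determined by the contact boundary alone, so it does not depend on $X$.
4. If $Z$ is one twisted circle, at most one element of $\mathcal M$ is a plane.

This removes the hypothesis on twisted circles from both main results of [G3], and eliminates the multiple covers and extra ends. Part 4 settles, for these $J$, the uniqueness half of the question about discs in [G3, Question 1].

**Theorem B.** Let $(M,\omega)$ be a closed connected near-symplectic 4-manifold. Let $\mathfrak s$ be a spin$^c$ structure of Seiberg–Witten dimension $d(\mathfrak s)=2k$ whose integer invariant is nonzero, in the chamber of $\omega$ if $b^+=1$. Assume $c_1(\mathfrak s)\cdot S\ge-1$ for every embedded symplectic $(-1)$-sphere $S\subset M\setminus Z$. Then through any $k$ points of $M\setminus Z$ there is a symplectic Seifert surface $\Sigma$ with $2[\Sigma]$ dual to $c_1(\mathfrak s)+c_1(K)$.

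If $b^+>1$, the blow-up formula [FS] shows that a basic class of maximal dimension satisfies the condition on spheres. So if such an $M$ has a basic class, *every* near-symplectic form on it has a symplectic Seifert surface.

**Theorem C.** Let $X$ be closed, connected and oriented, with $b_1=b^+=0$. Then every asymptotically standard near-symplectic form on $X^*$ has a symplectic Seifert surface.

The new ingredient is Lemma 2, which embeds an arbitrarily long model neighbourhood of $Z$ in an arbitrarily small one. On its boundary, every Reeb orbit running backwards along $Z$ is too long to be an end of our curves. An index computation then excludes all remaining extra ends.

Theorems B and C use Taubes's existence theorem. Parts 2 and 3 of Theorem A use Gerig's untwisted theorem. I make no claim about signed counts.

## 2. Long thin neighbourhoods

On $(\mathbb R/2\pi\mathbb Z)\times\mathbb R^3$, with coordinates $(t,x,y,z)$ and $x+iy=\rho e^{i\varphi}$, set
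$$f=\tfrac12\rho^2-z^2,\qquad h=\rho^2z,\qquad \lambda_0=f\,dt+h\,d\varphi,\qquad \omega_0=d\lambda_0 .$$
This is the *untwisted model*. Its quotient by $\sigma(t,x,y,z)=(t+\pi,x,-y,-z)$ is the *twisted model*. The map $(f,h)$ is proper and vanishes exactly on the zero circle $Z_0$.

**Lemma 1** (after Honda). There is a homeomorphism $\Phi$, isotopic to the identity, supported near $Z$ and a diffeomorphism off $Z$, such that $\Phi_*\omega$ is smooth and equals a model near each circle. Moreover $\Phi^{-1}$ takes symplectic Seifert surfaces to symplectic Seifert surfaces.

*Proof.* By [Ho] (see also [P, §3]), a smooth path $\omega_u$ of near-symplectic germs along $Z$ joins $\omega$ to the model. Let $r$ be the distance to $Z$. The radial homotopy formula gives $\dot\omega_u=d\beta_u$ with $\beta_u=O(r^2)$.

On the real oriented blow-up of $Z$, the Pfaffian of $\omega_u$ is $r^2$ times a positive smooth function. So the components of the Moser field $-\omega_u^{-1}\beta_u$ are $r$ times smooth functions there. The field therefore lifts smoothly to the blow-up and is tangent to the boundary spheres. Cut it off and integrate it to get $\Phi$.

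Smooth embedded surfaces with boundary $Z$ correspond to surfaces in the blow-up that meet the boundary transversely in a section of the sphere bundle. The flow preserves this property. ∎

From now on, $\omega$ equals a model near each circle.

**Lemma 2.** Let $U$ be a neighbourhood of $Z_0$, let $R>0$, and put $P_R=\{\rho=0,\ z^2\le R\}$. There is a diffeomorphism $\Psi$ of the model that preserves $\omega_0$, commutes with $\sigma$, is the identity near $Z_0$, and satisfies $\Psi(P_R)\subset U$.

*Proof.* For an integer $n>0$, use on $\{z>0\}$ the coordinates
$$t,\qquad F=f-nh,\qquad v=v_1+iv_2=\sqrt{2z}\,(x+iy)e^{int}.$$
They identify $\{z>0\}$ with the complement of $\{v=0,\ F\ge0\}$ in $S^1\times\mathbb R\times\mathbb C$. We have $h=|v|^2/2$ and $\omega_0=dF\wedge dt+dv_1\wedge dv_2$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $F\ge-\delta$ and to $1$ for $F\le-2\delta$. Put $b(F)=\chi(F)\sqrt{2|F|/n}$ and
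$$\Psi(t,F,v)=\big(t-b'(F)v_2,\ F,\ v+b(F)\big).$$
This preserves $\omega_0$. It is the identity on $\{F>-\delta\}$, and hence near $\{z=0\}$. Extend it to $\{z<0\}$ as $\sigma\Psi\sigma$.

The image of a point with $v=0$ and $-R\le F<0$ satisfies
$$0\le h=b^2/2\le R/n,\qquad f=(1-\chi^2)F\in[-2\delta,0].$$
It lies in $U$ when $\delta$ is small and $n$ is large. ∎

### The neighbourhood

Let $M$ be closed. Fix $\mathfrak s$ and a class $A\in H_2(M,Z)\cong H^2(M\setminus Z)$ with
$$2A=c_1(\mathfrak s)+c_1(K).\tag{1}$$
Let $E$ be the pairing of $A$ with $\omega-d(\chi\lambda_0)$, where $\chi$ is now a cutoff equal to $1$ near $Z$. This number depends only on $\omega$ and $\mathfrak s$.

Fix $L>|E|+2$ and $R>L/\pi$. Let $\Omega$ be the solid ellipse in the $(f,h)$-plane with horizontal axis $[-R,\varepsilon]\times\{0\}$ and vertical semi-axis $\varepsilon$. Its preimage in the model shrinks to $P_R$ as $\varepsilon\to0$. For small $\varepsilon<1/10$, Lemma 2 embeds this preimage, or its quotient by $\sigma$, as an arbitrarily small neighbourhood $N_i$ of the $i$-th circle.

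Write $N=\bigcup N_i$, $Y_i=\partial N_i$, $Y=\bigcup Y_i$ and $W=M\setminus\operatorname{int}N$. The Liouville field of $\lambda_0$ scales $(f,h)$. So $\lambda=\lambda_0|_Y$ is a contact form, and
$$(N\setminus Z,\omega)=\big((-\infty,0]\times Y,\ d(e^s\lambda)\big).$$

The *degree* of a loop in $Y_i$ is its class in $H_1(N_i)=\mathbb Z$, with the $t$-direction positive. A Reeb orbit or orbit set is *short* if its action $\mathcal A$ is less than $L$.

In the untwisted model, the two *polar* orbits $\{\rho=0\}$ have degree $-1$ and action $2\pi R$. Every other simple orbit lies in the torus over a point of $\partial\Omega$ with primitive integral outward normal $(p,q)$. It has direction $p\partial_t+q\partial_\varphi$ and action $2\pi\max_\Omega(pf+qh)$. This is at least $2\pi R$ if $p<0$. Passing to the twisted quotient at most halves actions. Hence:

* **Every short orbit has degree $\ge0$.**
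* The simple orbits of degree $0$ are the *meridians*, with $(p,q)=(0,\pm1)$. They have action $2\pi\varepsilon<1$. Each bounds a disc $\{t=\text{const}\}$ in $Y$ that meets a polar orbit once positively.
* The orbits of degree $1$ will be called *principal*. On an untwisted $Y_i$ they have direction $(1,q)$. On a twisted $Y_i$ they lift to $\sigma$-invariant orbits, so they are the two circles $\{y=z=0\}$. They miss the meridian discs.

We use two versions of the boundary.

**Symmetric version** (Theorems B and C). Keep $\lambda$, and use a torus-invariant cylindrical $J$, also $\sigma$-invariant in the twisted case.

**Perturbed version** (Theorem A). Apply the standard Morse–Bott perturbation [B] near the finitely many tori of short orbits, $\sigma$-equivariantly in the twisted case. Each torus yields one elliptic and one hyperbolic orbit. Near meridians the perturbation is $\varphi$-invariant. Then pass to a generic $L$-flat approximation [T4, Proposition 2.5], as in [G1]. This is a path of small changes near the short orbits that preserves those orbits and their indices. The new contact form is realized by moving $Y$ slightly.

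### Trivializations and asymptotics

Let $\tau$ be the torus-invariant trivialization of $\ker\lambda$ along meridians and untwisted principal orbits. Since $\Omega$ is strictly convex, their short covers have $CZ_\tau=1$ if elliptic and $CZ_\tau=0$ if hyperbolic, as for convex toric domains [H2, §5]. In the symmetric version put $CZ_\tau=0$. This is the value in the index formula for a negative end that is free to move in its Morse–Bott family [B].

Along a twisted principal orbit, the invariant frame returns as its negative. Let $\tau$ be this frame turned through $+\pi$ along the orbit. The rotation number is then close to $-\frac12$, so $CZ_\tau=-1$.

Let $J$ be a compatible extension of the cylindrical structure. A *current* is a finite sum $\mathcal C=\sum m_aC_a$, with $m_a\ge1$, of distinct irreducible simple punctured holomorphic curves asymptotic to Reeb orbits. For $\mathcal C$ in class $A$ and regular $T\le0$, put $a(T)=\int_{\mathcal C\cap\{s=T\}}\lambda$. Stokes' theorem shows that $a$ is nondecreasing and that
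$$\int_{\mathcal C\setminus\{s<T\}}\omega+e^Ta(T)=E.\tag{2}$$
So the orbit set $\Theta$ of $\mathcal C$ has $\mathcal A(\Theta)\le E$.

The section $\partial_t\wedge_{\mathbb C}\partial_\varphi$ of $K^{-1}$ vanishes transversely and positively on the polar cylinders, and nowhere else. In the twisted case it is defined up to sign. In both cases the polar orbits have total degree $-2$. Since $c_1(\mathfrak s)|_N=0$, equation (1) shows that $\Theta$ has degree $1$ on each $Y_i$. Therefore:

> (∗) On each $Y_i$, the set $\Theta$ consists of one principal orbit of multiplicity one, possibly together with some meridians.

## 3. The index

We use the relative Chern number $c_\tau$, the relative intersection pairing $Q_\tau$ and the ECH index of [H1, §3]. For a class $B$ with only negative ends, at $\Theta=\{(\gamma,m_\gamma)\}$,
$$I(B)=c_\tau(B)+Q_\tau(B)-\sum_\gamma\sum_{j=1}^{m_\gamma}CZ_\tau(\gamma^j).$$
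For short $\Theta$ satisfying (∗), define
$$\operatorname{gr}\Theta=\sum_{\text{meridians }\mu}m_\mu\big(1+CZ_\tau(\mu)\big)+\sum_{\text{untwisted principal }\gamma}CZ_\tau(\gamma)\ \ge0 .$$

**Lemma 3.** If $B$ has negative ends $\Theta$ and represents $A$, then $I(B)=d(\mathfrak s)-\operatorname{gr}\Theta$.

*Proof.* A meridian disc has $c_\tau=1$, by the section of $K^{-1}$ above. It is disjoint from its $t$-translates and from the principal orbits, so it contributes nothing to $Q_\tau$. By additivity of $I$, capping off the meridians raises $I$ by the first sum in $\operatorname{gr}\Theta$. We may therefore assume that $\Theta$ consists of principal orbits $\gamma_i$.

Represent $B$ by an embedded surface in $W$ with boundary $-\bigcup\gamma_i$, cut out transversely by a section $\alpha$ of a line bundle $\mathcal L$. The spin$^c$ structure with $S^+=\mathcal L\oplus K^{-1}\mathcal L$ has trivial determinant on $Y$. It extends over $N$, uniquely because $H^2(N,Y)=0$. By (1), the extension has the same $c_1$ as $\mathfrak s$, so $c_2(S^+)=d(\mathfrak s)$.

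Along the surface, $d\alpha$ identifies $\mathcal L$ with the normal bundle. Choose a generic section $\beta$ of $K^{-1}\mathcal L$ that is nonzero and $(\tau\otimes\tau)$-constant along the $\gamma_i$. Counting the zeros of $(\alpha,\beta)$ gives
$$d(\mathfrak s)=c_\tau(B)+Q_\tau(B)+\sum e_i .$$
Here $e_i$ is the Euler number of $S^+|_{N_i}$ relative to $(\alpha,\beta)|_{Y_i}$. It depends only on $\gamma_i$ and $\tau$. Adding a positive twist to $\tau$ adds $2$ to the winding of $\beta$, and so adds $2$ to $e_i$.

If $N_i$ is untwisted, $\gamma_i$ is an orbit of the free circle action generated by $\partial_t+q\partial_\varphi$, and $\tau$ is invariant. All the data can be pulled back from the three-dimensional quotient. There a nowhere-zero boundary section of a rank-four real bundle extends without zeros. So $e_i=0$.

If $N_i$ is twisted, the lift of $\tau$ to the double cover has one positive twist relative to the invariant frame. So $2e_i=2$, and $e_i+CZ_\tau(\gamma_i)=0$. The formula follows. ∎

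We need the following standard facts about distinct simple curves $C,C'$ with only negative ends. See [H1, §§3, 5], and [B, S] for Morse–Bott ends.

**(F1)** $\operatorname{ind}C=-\chi(C)+2c_\tau(C)-\sum_{\text{ends}}CZ_\tau$. If $J$ is generic in an open set that $C$ meets, and $C$ passes through $j$ prescribed points of that set, then $\operatorname{ind}C\ge2j$.

**(F2)** $c_\tau(C)=\chi(C)+Q_\tau(C)-w-2\delta(C)$ and $Q_\tau(C,C')=C\cdot C'+\ell$. Here $w$ and $\ell$ are the total writhe and linking number of the braids formed by the ends. The integers $\delta(C)$ and $C\cdot C'$ are nonnegative. They vanish exactly when $C$ is embedded, respectively disjoint from $C'$.

**(F3)** An end at $\gamma^m$ winds at least $\lceil CZ_\tau(\gamma^m)/2\rceil$ times around $\gamma$, and its writhe is at least $m-1$ times this bound. If these winding bounds are nonnegative, distinct ends link nonnegatively.

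For a component $C$ of a current satisfying (∗), these facts give
$$I(C)-\operatorname{ind}C=2\delta(C)+w-\sum(m-1)\ \ge\ 2\delta(C),\tag{3}$$
where the sum runs over the multiplicities $m$ of the ends at elliptic meridians. If $C$ has genus $g$ and $n$ ends, all meridional, they also give
$$2Q_\tau(C)\ge\operatorname{ind}C+2g-2+n+4\delta(C).\tag{4}$$
If such a $C$ has $\operatorname{ind}C\ge0$, then $Q_\tau(C)\ge0$ unless $C$ is *exceptional*, meaning a closed embedded $(-1)$-sphere.

The next argument follows the pattern of [H2, §4].

**Proposition 4.** In either version, let $d(\mathfrak s)=2k$, and let $\mathcal C=\sum m_aC_a$ be a current in class $A$ through $k$ given points. Suppose that $\operatorname{ind}C_a\ge2k_a$, where $k_a$ counts the given points on $C_a$. Suppose also that $c_1(\mathfrak s)\cdot C_a\ge-1$ when $C_a$ is exceptional.

Then $\operatorname{gr}\Theta=0$, so $\mathcal C$ has exactly one end at each circle. The $C_a$ are embedded and disjoint. Only closed tori of square zero can have $m_a>1$.

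*Proof.* By (∗) and the values of $CZ_\tau$, the Conley–Zehnder term of $I$ is additive over the components of $\mathcal C$. Hence $I(\mathcal C)=\sum m_aI_a$, where
$$I_a=I(C_a)+(m_a-1)Q_\tau(C_a)+\sum_{b\ne a}m_bQ_\tau(C_a,C_b).$$

If $C_a$ is exceptional, then $k_a=0$ and $I_a=1+A\cdot C_a$. This is nonnegative by (1), since $c_1(K)\cdot C_a=-1$.

Otherwise $I_a\ge2k_a$, by (3), (4), (F2) and (F3). Here we use that a component with $m_a>1$ has no principal end. By Lemma 3,
$$2k-\operatorname{gr}\Theta=\sum m_aI_a\ge\sum2m_ak_a\ge2k .$$

So every inequality is an equality, and $\operatorname{gr}\Theta=0$. Each non-exceptional component is embedded and misses all the others. If it has $m_a>1$, then it is closed with $I=Q=0$, so it is a torus.

Each exceptional component has $A\cdot C_a=-1$. If two of them met, their sum would pair nonnegatively with every component, and hence with $A$, a contradiction. So they are disjoint, and $m_a=-A\cdot C_a=1$. ∎

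## 4. Proofs of Theorems B and C

This section uses the symmetric version.

**Taubes's theorem** [T1, Theorem 2.2]. Suppose the invariant of $\mathfrak s$ is nonzero in the chamber of $\omega$. For every metric making $\omega$ self-dual, there is a closed pseudoholomorphic subvariety of $M\setminus Z$ of finite $\omega$-area which, with positive multiplicities on its components, represents a class satisfying (1).

If $d(\mathfrak s)=2k$, the subvariety can be made to pass through $k$ given points. Indeed, the cited theorem obtains it as a Hausdorff limit of zero sets of the spinor component $\alpha$ of Seiberg–Witten solutions. Evaluation of $\alpha$ at a point is a section of the line bundle whose Chern class defines the invariant. So there are solutions with $\alpha$ vanishing at all $k$ points.

**Proposition 5.** Under this hypothesis, for every compatible extension $J$ there is a current satisfying (1) through any $k$ given points of $\operatorname{int}W$.

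*Proof.* **Step 1: a limit.** Choose a compatible $J_n$ that equals $J$ outside $\{s<-n\}$ and comes from the flat model metric very near $Z$. It defines a smooth conformal structure on $M$ for which $\omega$ is self-dual. Let $\mathcal C_n$ be Taubes's weighted subvariety.

Let $\chi_\eta$ be a cutoff equal to $1$ for $r\le\eta$ and to $0$ for $r\ge2\eta$. In the flat metric $|d(\chi_\eta\lambda_0)|\le\text{const}\cdot|\omega|$, uniformly in $\eta$. So the integral of this form over a component $C$ of $\mathcal C_n$ tends to zero with $\eta$. Stokes' theorem then gives
$$e^T\int_{C\cap\{s=T\}}\lambda=\int_{C\cap\{s\le T\}}\omega\ge0 .$$

Identity (2) is homological, so it holds for $\mathcal C_n$. We obtain $0\le a_n(T)\le E$ on $[-n,0]$, and uniform area bounds on compact sets.

By compactness for holomorphic currents [T2, §3], a subsequence converges on compact subsets of $M\setminus Z$, as currents and as sets. The limit $\mathcal C$ satisfies (1), contains the given points, and has $0\le a(T)\le E$ for all $T$. In particular, its $d\lambda$-energy on the end is finite.

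**Step 2: finite topology** (compare [T3, Proposition 2.2]). Translates of $\mathcal C$ from far down the end subconverge to currents of zero $d\lambda$-energy. These are trivial cylinders of total action at most $E$. So for $s\ll0$ the support $C$ lies near the tori of short orbits. Work near one torus, passing to the double cover in the twisted case.

Let $v$ generate a circle subgroup complementary to the Reeb direction. The commuting flows of $v$ and $-Jv$ identify a neighbourhood of $\mathbb R\times\text{torus}$ with the product of $\mathbb R\times S^1$ and an annulus in $\mathbb C^*$. The annulus fibres are holomorphic and the circle rotates them. The trivial cylinders over the torus are constant sections.

By positivity of intersections, $C$ is the graph of an $m$-valued function $\{\zeta_1,\dots,\zeta_m\}$ over a half-cylinder. Put
$$\Delta=\prod_{i\ne j}(\zeta_i-\zeta_j),\qquad \Delta_\theta=\prod_{i,j}(\zeta_i-e^{i\theta}\zeta_j).$$
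The zeros of $\Delta$ come from branch points and singular points. They are isolated and have positive index, by the local structure of holomorphic curves [MW]. To show that there are finitely many, it suffices to show that $\Delta$ has nonnegative winding number on each level circle where it does not vanish.

Choose levels tending to $-\infty$ on which $C$ converges to constant sections. There $\prod\zeta_i$ has winding number zero, and so it does at every level. On a fixed level circle, $\Delta_\theta$ and $\Delta$ therefore have the same winding number for small $\theta\ne0$.

On the chosen levels, $\Delta_\theta$ converges to a nonzero constant. Its zeros are intersections of $C$ with a rotated copy of $C$, which is also holomorphic, so they count positively. Hence the winding number on the fixed circle is nonnegative.

Below the last zero of $\Delta$, the set $C$ is a finite union of half-cylinders. Each has infinite conformal modulus, since unit slabs have bounded area. Each has finite Hofer energy, so it converges exponentially to a Reeb orbit [B]. ∎

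**Proof of Theorem B.** Choose $N$ disjoint from the points, and $J$ generic in $\operatorname{int}W$. By the maximum principle, every component of a current meets $\operatorname{int}W$. Apply Propositions 5 and 4. Replace each multiple torus by disjoint parallel symplectic copies.

Each end is an exponentially decaying graph over a trivial cylinder. Cut off the graph far down the end. The surface stays embedded and symplectic, because $e^{-s}\omega$ is translation invariant.

It remains to see that a principal trivial cylinder closes up smoothly along $Z$. It is given by $\varphi=qt+\varphi_0$ and $(f,h)=e^s(f_0,h_0)$. If $h_0=0$, it consists of straight rays in $\{z=0\}$, which settles this case and all twisted circles.

If $h_0\ne0$, put $u=e^{s/3}$, $\rho=ua$ and $z=ub$. Then
$$a^2/2-b^2=uf_0,\qquad a^2b=h_0 .$$
The Jacobian in $(a,b)$ is $a^3+4ab^2>0$. So $a>0$ and $b$ are smooth up to $u=0$, and
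$$(u,t)\mapsto\big(t,\ ua(u)e^{i(qt+\varphi_0)},\ ub(u)\big)$$
is a smooth embedded collar of the zero circle. Lemma 1 transfers the surface to the original form. ∎

**Proof of Theorem C.** Take $J$ standard outside a large compact set $X_0\subset X^*$ bounded by a round sphere. Add a line $\ell_\infty$ at infinity, using a Kähler form on $\mathbb{CP}^2$ that is flat on a larger ball. This gives a closed near-symplectic manifold $M$ with the cohomology of $X\#\mathbb{CP}^2$.

By Donaldson's theorem [D], the intersection form of $X$ is diagonal. Choose $\mathfrak s$ with $c_1(\mathfrak s)$ equal to $3$ on $\ell_\infty$ and to $\pm1$ on each diagonal generator. Then $d(\mathfrak s)=0$, and the invariants in the two chambers differ by $\pm1$ [KM].

Suppose the invariant vanished in the chamber of $\omega$. By conjugation symmetry, the invariant of $\bar{\mathfrak s}$ in that chamber would be nonzero. Taubes's theorem would give a subvariety with intersection number $-3$ with the holomorphic sphere $\ell_\infty$. This is impossible, since $\ell_\infty^2=1$.

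So Proposition 5 applies to $\mathfrak s$. Since $A\cdot\ell_\infty=0$, the current misses $\ell_\infty$. By the maximum principle it lies in $X_0$. Thus $J$ need only be generic in $X_0\setminus N$. Exceptional spheres in $X_0$ have $c_1(\mathfrak s)\cdot S=\pm1$. Proposition 4 applies, and we finish as for Theorem B. ∎

## 5. Proof of Theorem A

We now use the perturbed version, with $M$ and $\mathfrak s$ as in the proof of Theorem C. All counts are mod 2. The threshold $L$ at the untwisted circles will be enlarged in §5.3, which does not affect the earlier steps.

The elements of $\mathcal M$ represent $A$ and lie in $X_0$. They have no closed components, since $\omega$ is exact. Proposition 4 therefore proves **part 1**, and shows that $\operatorname{gr}\Theta=I=0$ for every element.

### 5.1 Compactness

A sequence of currents of bounded energy has a subsequence converging to a broken current, and the relative homology classes add up [H1, Lemma 5.11; G1, §2.2]. The same holds when a neck is stretched. Nontrivial symplectization levels have $I>0$ [H1, Proposition 3.7]. By Lemma 3 and additivity, their index is the drop in $\operatorname{gr}$.

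In every limit below, the total index is at most one, all curves are regular, and all curves and orbit sets have multiplicity one. Each level then has $I=\operatorname{ind}+2\delta$, so it is embedded. The adjunction formula fixes the Euler characteristics and makes them additive. Thus SFT compactness [BEHWZ] applies without nodes, and ordinary gluing along simple orbits applies.

For a sequence in $\mathcal M$, the top level of the limit again lies in $\mathcal M$. There are no lower levels, because $\operatorname{gr}\ge0$. So $\mathcal M$ is a compact 0-manifold, hence finite. For the same reason, every short orbit set with $\operatorname{gr}=0$ is an ECH cycle.

### 5.2 A relation in the ECH complex

Call a short principal orbit *minimal* if it has $\operatorname{gr}=0$. Let $Y_i^\circ$ be $Y_i$ without its polar orbits. Minimal orbits are distinguished by their classes in $H_1(Y_i^\circ)$. In the untwisted case these classes are $(1,q)$. In the twisted case $Y_i^\circ$ retracts to a Klein bottle, and the two minimal orbits differ by the meridian class, which has order two.

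**Lemma 6.** Let $\gamma$ be minimal and $\mu$ a hyperbolic meridian on the same $Y_i$, with $\mu\gamma$ short. Then $\partial(\mu\gamma)$ is either $\gamma$ or $\gamma+\gamma'$, where $\gamma'$ is the minimal orbit in the class $[\gamma]+[\mu]$.

*Proof.* We use the local energy argument of [HS]. Just beyond each meridian torus, on the side away from its pole, choose a thin unperturbed band of tori containing no short orbit. The band cuts off a solid torus, the *cap*, whose only short simple orbits are its two meridians.

Consider a current from $\mu\gamma$ to a minimal orbit. Let $j\ge0$ be its intersection number with the polar cylinder of the cap containing $\mu$. Its slices by tori of the band have class $(1-j)[\mu]$. By Stokes' theorem, its $d\lambda$-energy in the band is $2\pi(1-j)$ times the positive drop in $|h|$ across the band. So $j\le1$, and if $j=1$ the current misses the band. For the other cap, if there is one, the same computation shows that the intersection number is zero.

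If $j=0$, the negative end has class $[\gamma]+[\mu]$. If $j=1$, the current consists of a curve in the cap from $\mu$ to $\emptyset$, together with a curve from $\gamma$ to $\gamma$. The latter is a trivial cylinder. It remains to show that the number of curves in the cap, modulo translation, is odd.

Such a curve has $c_\tau=1$ and $Q_\tau=0$, so by adjunction it is an embedded plane of index one. It is regular for every $J$, by automatic transversality [W]. It cannot break, since the cap has no orbit shorter than $\mu$. The count is therefore unchanged if we return to the $\varphi$-invariant Morse–Bott perturbation and use a $\varphi$-invariant $J$.

Now the circle acts trivially on the finite set of planes modulo translation. There is no nontrivial continuous homomorphism $S^1\to\mathbb R$, so each plane is invariant. Invariant curves are swept out by flow lines of $-J\partial_\varphi$. These project to gradient lines of $H=\lambda(\partial_\varphi)$ on the annulus $\text{cap}/S^1$.

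The function $H$ has two interior critical points, both on the circle given by the meridian torus: a maximum, and a saddle at $\mu$. The two descending separatrices of the saddle leave on opposite sides of this circle and cannot cross it. Exactly one tends to the pole. There $H\to0$, so the puncture is removable. Hence there is exactly one plane. ∎

**Corollary 7.** Let $c$ be a $\mathbb Z/2$-valued function on the minimal orbits of $Y_i$ whose linear extension vanishes on all the boundaries in Lemma 6. Suppose $c=1$ on some minimal orbit of action at most $E$. Then $c=1$ on all such orbits, and they are all homologous in ECH.

*Proof.* If $c(\gamma)=1$, Lemma 6 forces $\partial(\mu\gamma)=\gamma+\gamma'$ and $c(\gamma')=1$. In the twisted case this finishes the proof. In the untwisted case it lets us change $q$ by $\pm1$. The unperturbed action increases with $|q|$ and $L>E+2$, so all the intermediate orbit sets are short. ∎

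### 5.3 The count

**Gerig's theorem** [G3, Main Result 1; Lemma 3.1 and Theorems 3.3, 5.2, 6.2]. Suppose all circles are untwisted. Suppose the orbits of action below $E$ on the contact boundary are $E$-flat, and are either hyperbolic or $E$-positive elliptic. Then, for generic $J$, the count of index-zero currents in class $A$ without positive ends is a nonzero class in $\bigotimes_iECH(Y_i)$. In the relevant homology class, each factor has dimension at most one in each grading.

Gerig writes $\rho(A_{\mathbb 1})$ for $E$. Here "$E$-positive" means that the rotation angle is positive and sufficiently small, so our untwisted boundaries satisfy the conditions.

Gerig also takes the long orbits to be nondegenerate and perturbs $J$ near infinity. The first requires only an arbitrarily small perturbation, which preserves our finite regular moduli spaces. The second does not affect them, by the maximum principle.

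**Removing twisted circles.** By modifications inside balls, one can create two untwisted circles, and one can fuse a twisted and an untwisted circle into an untwisted one [P, Theorem 1.4, Proposition 1.5, and the text after Theorem 1.8]. Do both in the interior of each twisted $N_i$, and apply Lemma 1. We get a form $\omega'$ with only untwisted circles. Let $E'$ be its energy constant.

On each such $N_i$ write $\omega'=d\lambda'$, with $\lambda'=e^s\lambda$ near $Y_i$. Let $\kappa$ be the sum of $|\int\lambda'|$ over the new circles. Now choose the neighbourhoods of all untwisted circles, old and new, with threshold $L'>L+\kappa+|E'|+2$. This completes the choice of $N$.

For twisted $N_i$, let $V_i$ be $(N_i,\omega')$ minus the new neighbourhoods. Complete it, and choose a generic almost complex structure.

**Local counts.** Consider a current in $V_i$ from a short orbit set $\Theta$ satisfying (∗), with $\operatorname{gr}\Theta\le1$, to an orbit set $\Theta'$ of degree one at each new circle. Stokes' theorem gives $\mathcal A(\Theta')\le\mathcal A(\Theta)+\kappa<L'$. So $\Theta'$ satisfies (∗).

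Stokes' theorem also excludes components with neither a positive end nor a principal negative end. The orbits of $\Theta$ have multiplicity one, so every component has multiplicity one. The index inequality [H1, §5.5] now gives $I\ge0$. Lemma 3 for $\omega$ and $\omega'$, with additivity, gives
$$I=\operatorname{gr}\Theta-\operatorname{gr}\Theta'.$$
In particular $\operatorname{gr}\Theta'\le1$, so the orbits of $\Theta'$ also have multiplicity one.

Thus §5.1 applies. Let $\Phi_i\Theta$ be the finite count of index-zero currents, each recorded by its negative orbit set. Counting the ends of the index-one moduli spaces gives
$$\Phi_i\,\partial(\mu\gamma)=\partial\,\Phi_i(\mu\gamma).$$
For an originally untwisted circle, let $\Phi_i$ be the identity.

For minimal $\gamma$, set $c_i(\gamma)=1$ if the cycle $\Phi_i\gamma$ is nonzero in ECH, and $c_i(\gamma)=0$ otherwise. These classes lie in a space of dimension at most one. So the linear extension of $c_i$ vanishes on the boundaries in Lemma 6.

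**Stretching the neck.** Stretch $(X^*,\omega')$ along the twisted $Y_i$. By (2), only orbit sets of action at most $E$ appear at these necks. The top level of any limit lies in $\mathcal M$, so its ends are minimal. It follows that there are no nontrivial symplectization levels, and that the levels in the $V_i$ have index zero.

Write $\gamma_i(C)$ for the orbit of $C\in\mathcal M$ on $Y_i$. By gluing, Gerig's cycle for $\omega'$ and a long neck is
$$\sum_{C\in\mathcal M}\ \bigotimes_i\Phi_i\gamma_i(C).$$
Its class is nonzero, so
$$\sum_{C\in\mathcal M}\ \prod_ic_i(\gamma_i(C))=1 .$$

Each $c_i$ is therefore nonzero on some minimal orbit of action at most $E$. By Corollary 7 it equals $1$ on all of them. Hence $\#\mathcal M$ is odd, which is **part 2**.

Corollary 7 also shows that the cycles $\bigotimes_i\gamma_i(C)$ are all homologous. Thus
$$Gr_{X,\omega}=\bigotimes_i[\gamma_i^0],$$
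where $\gamma_i^0$ is a minimal orbit of least action on $Y_i$. This is **part 3**.

### 5.4 At most one plane

Let $Z$ be one twisted circle, and suppose $D\ne D'$ are planes in $\mathcal M$. For each, $I=0$ gives $c_\tau+Q_\tau=-1$, and adjunction gives $c_\tau=1+Q_\tau$. So $c_\tau=0$ and $Q_\tau=-1$.

Suppose they have the same orbit. Their classes differ by a multiple of the linking sphere, on which $c_1=\pm2$, so the classes are equal. Then $Q_\tau(D,D')=-1$, contradicting (F2) and (F3).

Suppose they have different orbits. Truncate $D$ and $-D'$, and join them by the annulus in $\{y=z=0\}$ through $Z$. The form $\omega_0$ orients the $(y,z)$-plane oppositely for $x>0$ and $x<0$. So the framings $\tau$ at the two ends of the annulus differ by one full turn.

We obtain a closed oriented immersed surface with normal Euler number $-2\pm1$. But a null-homologous immersed surface has even normal Euler number. This contradiction proves **part 4**. ∎
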